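\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{remarknu}[theorem]{Remark}

\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\coef#1{\left\langle#1\right\rangle}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[A power series and its reciprocal]{The densities of a power
series and of its reciprocal over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, Eichhorn and O'Bryant [{\it Int.\ J. Number Theory} {\bf 2}
(2006), 499--522] asked which pairs of numbers occur as the densities of
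the non-zero coefficients of a binary power series and of its reciprocal.
We prove that every pair in $[0,1]^2$ occurs, and that the same holds
over every finite field. More generally, the frequencies of all blocks of
coefficients in the two series can be prescribed independently, and the
two series can be made to agree, outside a set of density zero, with any
two limit-periodic sequences. In particular, there is a binary series such
that it and its reciprocal have only $n^{1/2+o(1)}$ zeros among their
first $n$ coefficients. The exponent $1/2$ is best possible.
\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the extent to which the statistics of the
coefficients of a power series over a finite field constrain those of its
reciprocal. We shall see that they impose no constraint at all.

Let $\F_q$ be a finite field of characteristic~$p$. For
$g\in\F_q[[z]]$, we write $\wt(g;n)$ for the number of non-zero
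coefficients among those of $z^0,z^1,\dots,z^{n-1}$, and we call
\begin{equation} \label{eq:density}
\de(g):=\lim_{n\to\infty}\frac{\wt(g;n)}{n}
\end{equation}
the \textit{density} of~$g$, if the limit exists. The classical example
is Euler's product $f=\prod_{n\ge1}(1-z^n)$ over~$\F_2$. It has
density~$0$, while $\de(1/f)$ is the density of the odd values of the
partition function, conjectured to be $1/2$ by Parkin and Shanks
\cite{PaSh}. With this example in mind, Cooper, Eichhorn and O'Bryant
\cite{CEO} began a general study of reciprocals over~$\F_2$, and they
posed the problem of describing the set of all pairs
$\big(\de(f),\de(1/f)\big)$. We show that this set is \textit{the whole
closed unit square}.

A count of parameters suggests otherwise. If the first $n$ coefficients
of $f$ and of $1/f$ behaved independently, then the expected number of
truncated binary series with densities $\al$ and $\be$ would be roughly
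$2^{n(H(\al)+H(\be)-1)}$, where $H$ is the binary entropy function, and
this is exponentially small near the corners of the square. Near the
corner $(1,1)$ there is a further difficulty: both $f$ and $1/f$ have to
resemble $1/(1+z)$, whose reciprocal has just two terms.

Our construction rests on the observation that a series which is dense
may become sparse when it is multiplied by a random $p$-adic power of a
suitable polynomial. It has three ingredients: (i)~a pair of
\textit{mutually reciprocal series $U$ and $V$, both extremely
lacunary}; (ii)~an estimate showing that \textit{most products of powers
of given polynomials have few non-zero coefficients}, with a saving that
does not depend on the degrees of the polynomials; and (iii)~a product
$f$ formed from four specialisations of $U$ and~$V$, involving three
random series, such that \textit{in the expansion of each of $f$ and
$1/f$ the random series cancel in exactly one term}. These two terms can
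be prescribed independently, and by (i) and~(ii) all other terms together
have density zero; cf.\ Lemmas~\ref{lem:UV}, \ref{lem:sparse}
and~\ref{lem:expand}, and Proposition~\ref{prop:method}.

Sections~\ref{sec:UV}--\ref{sec:method} supply these ingredients in
turn. In Section~\ref{sec:splice} we apply them to series whose
coefficients are periodic on each of a sequence of long intervals.
Section~\ref{sec:density} contains the solution of the problem of Cooper,
Eichhorn and O'Bryant, together with its extension to the frequencies of
blocks. Section~\ref{sec:limit} deals with limit-periodic sequences, and
the last section with the size of the error for periodic ones. The main
results are Theorems~\ref{thm:splice}, \ref{thm:density},
\ref{thm:measure}, \ref{thm:limit} and~\ref{thm:ones}.

The earlier results known to us concern particular series or families
of series. In \cite{CEO}, the reciprocals of polynomials, of random
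series, of the Prouhet--Thue--Morse series and of $1+\sum_{n\ge0}z^{2^n}$
are analysed, and Monsky \cite{Mon} studied the reciprocal of
$\sum_{n\ge0}z^{n^2}$. Our theorems are existence statements. They say
nothing about any individual series such as Euler's product, but they do
show that no information on $\de(1/f)$ can be drawn from the block
frequencies of $f$ alone.

\section{The reciprocal series $U(t)$ and $V(t)$}
\label{sec:UV}

We define
\begin{equation} \label{eq:V}
V(t):=\sum_{h\ge0}t^{(p^h-1)/(p-1)}\in\F_p[[t]],
\qquad U(t):=\frac1{V(t)}.
\end{equation}
Since the $p$-th power map is additive, we have $V(t)=1+tV^p(t)$.
Division by $V(t)$ gives
\begin{equation} \label{eq:U}
U(t)=1-tV^{p-1}(t)
=1-\sum_{h_1,\dots,h_{p-1}\ge0}t^{(p^{h_1}+\dots+p^{h_{p-1}})/(p-1)}.
\end{equation}
These series are not new. For $p=2$, the pair $U,V$ is one of the examples
in \cite{CEO}. For general~$p$, the series $V$ is the reduction
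modulo~$p$ of the generating function of the Fu\ss--Catalan numbers. Its
form \eqref{eq:V}, and the expansion of powers of $\sum_h t^{p^h}$ which
underlies \eqref{eq:U}, can be found in the work of Krattenthaler and
M\"uller \cite[Secs.~3 and~7]{KrMu}.

Write $U(t)=\sum_{k\ge0}u_kt^k$. Let $I$ and $K$ be the sets of exponents
which occur with non-zero coefficient in $V(t)$ and in $U(t)$,
respectively. We need to know that these sets are thin, and that certain
of their elements are isolated in the $p$-adic sense.

\begin{lemma} \label{lem:UV}
\begin{enumerate}
\item[(i)] If $i\in I$ is divisible by~$p,$ then $i=0$.
\item[(ii)] Let $k\in K$. If $k\equiv1\pmod p,$ then $k=1$. If
$k\equiv p\pmod{p^2},$ then $k=p$. Moreover, $u_1=u_p=-1$.
\item[(iii)] For $m\ge1,$ the interval $[0,p^m)$ contains at most $m+1$
elements of~$I,$ and at most $2(m+1)^{p-1}$ elements of~$K$.
\end{enumerate}
\end{lemma}

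\begin{proof}
The non-zero elements of $I$ are the numbers $1+p+\dots+p^{h-1}$ with
$h\ge1$. This proves (i) and the first part of~(iii).

The element $0$ of $K$ satisfies neither of the congruences in~(ii). For
any other $k\in K$, Equation~\eqref{eq:U} shows that
$(p-1)k=p^{h_1}+\dots+p^{h_{p-1}}$ for suitable $h_1,\dots,h_{p-1}$.
There are fewer than $p$ summands, so that the $p$-ary digit of $(p-1)k$
in position~$h$ is the number of indices $\nu$ with $h_\nu=h$. If
$k\equiv1$~(mod~$p$), then the digit in position~$0$ is $p-1$. Hence all
$h_\nu$ are~$0$, and $k=1$. If $k\equiv p$~(mod~$p^2$), then the digit in
position~$1$ is $p-1$. Hence all $h_\nu$ are~$1$, and $k=p$. In both cases
exactly one tuple contributes to \eqref{eq:U}, which gives $u_1=u_p=-1$.

Finally, if $k<p^m$, then $p^{h_\nu}\le(p-1)k<p^{m+1}$ for all~$\nu$.
This leaves at most $(m+1)^{p-1}$ non-zero values of~$k$.
\end{proof}

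\section{Non-zero coefficients in products of powers of polynomials}
\label{sec:sparse}

Let $\cU$ be the multiplicative group $1+z\F_q[[z]]$, and let $\cU_m$ be
its image modulo~$z^{p^m}$. Since $g^{p^m}\equiv1$ modulo~$z^{p^m}$ for
all $g\in\cU$, the group $\cU_m$ is a finite abelian group of exponent
dividing~$p^m$. The group $\cU$ is the inverse limit of the $\cU_m$, and
so it is compact. For $g\in\cU_m$, the number $\wt(g;p^m)$ is well
defined.

Given a set $\Sigma$ of non-negative integers, we say that a polynomial
$P\in\F_q[z]$ \textit{has digits in $\Sigma$} if each exponent occurring
in $P$ is of the form $\sum_{s\in\Sigma}a_sp^s$ with $0\le a_s\le p-1$.

That typical powers of a fixed polynomial are sparse in characteristic~$p$
is a phenomenon familiar from linear cellular automata; see for instance
\cite{Wil}. What matters in the following lemma is that the constant $c$
depends only on the \textit{number} of elements of~$\Sigma$, and not on
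their size.

\begin{lemma} \label{lem:sparse}
For all positive integers $J$ and $\sigma$ there is a constant
$c=c(p,J,\sigma)>0$ with the following property. Let $m\ge1,$ and let
$\cH$ be a subgroup of\/ $\cU_m$ generated by $J$ polynomials with constant
term~$1,$ all having digits in one set $\Sigma$ with $|\Sigma|\le\sigma$.
Then
\begin{equation} \label{eq:sparse}
\big|\big\{g\in\cH:\wt(g;p^m)>p^{(1-c)m}\big\}\big|\le p^{-cm}\,|\cH|.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_J$ be the polynomials. Choose integers
$\mu_j=\sum_{i=0}^{m-1}\mu_{j,i}\,p^i$, $j=1,\dots,J$, whose $p$-ary
digits $\mu_{j,i}$ are independent and uniformly distributed, and put
$\mu_{j,i}=0$ for $i<0$ and for $i\ge m$. The polynomial
\begin{equation} \label{eq:prod}
g=\prod_{j=1}^JP_j^{\mu_j}
=\prod_{j=1}^J\prod_{i=0}^{m-1}\big(P_j^{p^i}\big)^{\mu_{j,i}}
\end{equation}
represents a uniformly distributed element of~$\cH$, because
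$(\mu_1,\dots,\mu_J)\mapsto g$ defines a surjective homomorphism from
$(\Z/p^m\Z)^J$ onto~$\cH$.

The exponents occurring in $P_j^{p^i}$ are those of $P_j$ multiplied
by~$p^i$. Therefore each exponent $e$ occurring in \eqref{eq:prod} can be
written as $e=\sum_{h\ge0}e_hp^h$, with integers $e_h$ satisfying
\begin{equation} \label{eq:eh}
0\le e_h\le(p-1)\sum_{j=1}^J\sum_{s\in\Sigma}\mu_{j,h-s}\le J\sigma p^2.
\end{equation}
Let $L$ be the least integer with $p^L\ge J\sigma p^2$. We put
$\tau=\sigma(L+1)$ and $T=\Sigma+\{0,1,\dots,L\}$, so that $|T|\le\tau$.
Call a position $b\in\{0,1,\dots,m-1\}$ \textit{blocked} if
$\mu_{j,b-t}=0$ for all $j$ and all $t\in T$. Each position is blocked
with probability at least~$p^{-J\tau}$.

Suppose that $b$ is blocked. By \eqref{eq:eh}, we then have $e_h=0$ for
$b-L\le h\le b$, and
$$
\sum_{0\le h<b-L}e_hp^h\le\sum_{0\le h<b-L}p^{h+L}<p^b.
$$
Consequently, the $p$-ary digit of $e$ in position~$b$ is zero, for every
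exponent $e$ occurring in~$g$. If $N$ positions are blocked, it follows
that $\wt(g;p^m)\le p^{m-N}$.

The sets $b-T$ and $b'-T$ intersect only if $b-b'\in T-T$, and
$|T-T|\le\tau^2$. By a greedy choice we can thus find at least $m/\tau^2$
positions $b$ for which the sets $b-T$ are pairwise disjoint. The events
that these positions are blocked are independent. Hence the expectation
of $\wt(g;p^m)$ is at most
$$
p^m\Big(1-\big(1-\tfrac1p\big)p^{-J\tau}\Big)^{m/\tau^2}=p^{(1-2c)m},
$$
where the equality defines $c>0$ in terms of $p$, $J$ and~$\sigma$.
Markov's inequality now yields \eqref{eq:sparse}.
\end{proof}

\section{The method}
\label{sec:method}

Let $\rho,\tilde\rho,\xi,\eta,\zeta$ be elements of~$\cU$. The first two
will carry the prescribed behaviour of $f$ and $1/f$, while the other
three will be chosen at random. We put
\begin{equation} \label{eq:f}
f:=\xi\cdot V\big(z\tilde\rho\,\xi\eta^{-p}\big)\cdot V(z\eta)\cdot
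U\big(z\rho\,\xi^{-1}\zeta^{-p}\big)\cdot U(z\zeta).
\end{equation}
All four arguments are divisible by~$z$, so that $f$ is a well-defined
element of~$\cU$. Since $UV=1$, we have
\begin{equation} \label{eq:finv}
\frac1f=\xi^{-1}\cdot V\big(z\rho\,\xi^{-1}\zeta^{-p}\big)\cdot
V(z\zeta)\cdot U\big(z\tilde\rho\,\xi\eta^{-p}\big)\cdot U(z\eta).
\end{equation}
Thus $1/f$ arises from $f$ by the substitution
\begin{equation} \label{eq:symm}
(\rho,\tilde\rho,\xi,\eta,\zeta)\longmapsto
(\tilde\rho,\rho,\xi^{-1},\zeta,\eta).
\end{equation}
Expansion of \eqref{eq:f} gives the $z$-adically convergent sum
\begin{equation} \label{eq:expand}
f=\sum_{i,j\in I}\ \sum_{k,l\in K}u_ku_l\,z^{i+j+k+l}\,
\rho^k\tilde\rho^{\,i}\,\xi^{1+i-k}\,\eta^{j-pi}\,\zeta^{l-pk}.
\end{equation}

\begin{lemma} \label{lem:expand}
The term of \eqref{eq:expand} with $(i,j,k,l)=(0,0,1,p)$ equals
$z^{p+1}\rho$. In every other term, at least one of the exponents of
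$\xi,$ $\eta$ and $\zeta$ is not divisible by~$p^2$.
\end{lemma}

\begin{proof}
The first assertion follows from $u_1u_p=1$. Suppose that $1+i-k$, $j-pi$
and $l-pk$ are all divisible by~$p^2$. Then $p\mid j$, so that $j=0$ by
Lemma~\ref{lem:UV}(i). It follows that $p\mid i$, whence $i=0$ as well.
Now $k\equiv1$~(mod~$p$), and so $k=1$ by Lemma~\ref{lem:UV}(ii).
Finally $l\equiv p$~(mod~$p^2$), which forces $l=p$.
\end{proof}

For a closed subgroup $\cG$ of $\cU$, let $\cG_m$ be its image
in~$\cU_m$, and let $\cG_m^p$ be the subgroup of $p$-th powers
in~$\cG_m$. The next proposition reduces our task to that of finding a
group which contains $\rho$ and~$\tilde\rho$, and most of whose elements
are sparse.

\begin{proposition} \label{prop:method}
Let $\cG$ be a closed subgroup of\/ $\cU,$ let $W_1,W_2,\dots$ be positive
real numbers, and put $X_m=\{g\in\cG_m:\wt(g;p^m)>W_m\}$. Assume that
\begin{equation} \label{eq:hyp}
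\sum_{m\ge1}m^{2p}\,\frac{|X_m|}{|\cG_m^p|}<\infty.
\end{equation}
Then, for any $\rho,\tilde\rho\in\cG,$ there exists $f\in\cU$ such that
both
$$
\wt\big(f-z^{p+1}\rho;p^m\big)\quad\text{and}\quad
\wt\big(1/f-z^{p+1}\tilde\rho;p^m\big)
$$
are at most $4(m+1)^{2p}\,W_m$ for all sufficiently large~$m$.
\end{proposition}

\begin{proof}
Choose $\xi,\eta,\zeta$ independently according to the Haar measure
of~$\cG$, and define $f$ by \eqref{eq:f}. The images of $\xi,\eta,\zeta$
in $\cG_m$ are independent and uniformly distributed.

Fix $m$. Only terms with $i,j,k,l<p^m$ contribute to \eqref{eq:expand}
modulo~$z^{p^m}$. By Lemma~\ref{lem:UV}(iii), there are at most
$4(m+1)^{2p}$ of them. Consider one with $(i,j,k,l)\ne(0,0,1,p)$, and let
$g\in\cG_m$ be the image of
$$
\rho^k\tilde\rho^{\,i}\,\xi^{1+i-k}\,\eta^{j-pi}\,\zeta^{l-pk}.
$$
By Lemma~\ref{lem:expand}, one of $\xi,\eta,\zeta$ occurs here with an
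exponent $e$ not divisible by~$p^2$. The image of the $e$-th power map on
the abelian $p$-group $\cG_m$ is $\cG_m$ or~$\cG_m^p$. Hence,
conditionally on the other two random series, $g$ is uniformly
distributed on $\cG_m$ or on a coset of~$\cG_m^p$. In either case, the
probability that $g\in X_m$ is at most $|X_m|/|\cG_m^p|$.

The probability that this happens for at least one of the terms under
consideration is therefore at most $4(m+1)^{2p}|X_m|/|\cG_m^p|$. By
\eqref{eq:hyp} and the Borel--Cantelli lemma, almost surely it happens
for only finitely many~$m$. Now $\wt(\,\cdot\,;p^m)$ is subadditive, and
it does not increase when a series is multiplied by a constant or by a
power of~$z$. Thus, almost surely,
$$
\wt\big(f-z^{p+1}\rho;p^m\big)\le4(m+1)^{2p}\,W_m
$$
for all large~$m$. The substitution \eqref{eq:symm} preserves the joint
distribution of the three random series, so that the corresponding bound
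for $1/f-z^{p+1}\tilde\rho$ also holds almost surely. Any triple
$(\xi,\eta,\zeta)$ outside the two exceptional null sets gives the
required series.
\end{proof}

\section{Piecewise periodic series}
\label{sec:splice}

We call a series \textit{periodic} if its coefficient sequence is purely
periodic, and we write $\coef{z^n}g$ for the coefficient of $z^n$ in~$g$.
Given periodic series $R_1,R_2,\dots$ and integers $0<n_1<n_2<\cdots$, the
\textit{splice of $(R_j)$ along $(n_j)$} is the series
\begin{equation} \label{eq:splice}
\sum_{j\ge1}\ \sum_{n_j\le n<n_{j+1}}\big(\coef{z^n}R_j\big)\,z^n.
\end{equation}
The theorem below says that any two splices are, up to density zero,
reciprocal to each other, provided that the pattern is changed rarely
enough.

\begin{theorem} \label{thm:splice}
Let $(R_j)_{j\ge1}$ and $(\tilde R_j)_{j\ge1}$ be sequences of periodic
series over~$\F_q,$ and let $N_1,N_2,\dots$ be positive integers. Then
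there exist integers $0=n_0<n_1<n_2<\cdots$ with
\begin{equation} \label{eq:growth}
n_j\ge j\,(n_{j-1}+N_j),\qquad j\ge1,
\end{equation}
and a series $f\in\cU,$ such that the splices $r$ of $(R_j)$ and
$\tilde r$ of $(\tilde R_j)$ along $(n_j)_{j\ge1}$ satisfy
$$
\de(f-r)=\de(1/f-\tilde r)=0.
$$
\end{theorem}

\begin{proof}
We begin with the choice of the $n_j$. Let $M_j$ be a common period of
$R_1,\dots,R_j$ and $\tilde R_1,\dots,\tilde R_j$, chosen such that
$M_j\mid M_{j+1}$, and let $\ell_j$ be an integer with
$M_{j+1}<p^{\ell_j}$. With the notation of Lemma~\ref{lem:sparse}, put
$$
c_j=c\big(p,\,j+4,\,(j+1)(\ell_j+1)\big).
$$
These constants being fixed, we choose integers $0=v_0<v_1<v_2<\cdots$
recursively, taking $v_j$ so large that $n_j:=p^{v_j}+p+1$ satisfies
\eqref{eq:growth}, and that
\begin{equation} \label{eq:vj}
p^{\,v_{j-1}+j+3}\;p^{-c_jm}\le m^{-2p-2}\qquad\text{for all }m>v_j.
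\end{equation}

Next we define the group. Put $\rho=1+z^{-p-1}r$ and
$\tilde\rho=1+z^{-p-1}\tilde r$. These series belong to~$\cU$, since
$n_1>p+1$. For $i\ge1$, let
$$
B_i=1-z^{M_i},\qquad C_i=B_i^{\,p^{v_{i-1}}}=1-z^{M_ip^{v_{i-1}}},
$$
and let $\cG$ be the closed subgroup of $\cU$ generated by
$\rho,\tilde\rho,C_1,C_2,\dots$. We shall apply
Proposition~\ref{prop:method} with $W_m=p^m$ for $m\le v_1$, and with
$$
W_m=p^{(1-c_j)m}\qquad\text{for }v_j<m\le v_{j+1},\quad j\ge1.
$$

Fix $j\ge1$ and $m$ with $v_j<m\le v_{j+1}$. Setting $R_0=0$, we have
$$
\rho=1+\sum_{i\ge1}z^{p^{v_i}}D_i,\qquad\text{where}\quad
D_i=\sum_{h\ge0}\big(\coef{z^{n_i+h}}(R_i-R_{i-1})\big)\,z^h.
$$
The terms with $i>j$ vanish modulo~$z^{p^m}$. For $i\le j$, the series
$D_i$ has period~$M_j$, so that $B_jD_i$ is a polynomial of degree less
than~$M_j$. Hence $\rho\equiv A/B_j$ modulo~$z^{p^m}$, with the polynomial
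$$
A=B_j+\sum_{i=1}^jz^{p^{v_i}}B_jD_i,
$$
whose constant term is~$1$. In the same way we obtain a polynomial
$\tilde A$ with $\tilde\rho\equiv\tilde A/B_j$. Moreover, $C_i\equiv1$
modulo~$z^{p^m}$ for $i\ge j+2$. Consequently, $\cG_m$ is generated by the
$j+3$ elements $A/B_j$, $\tilde A/B_j$, $C_1,\dots,C_{j+1}$, and so the
index of $\cG_m^p$ in $\cG_m$ is at most~$p^{j+3}$.

Let $\cH$ be the subgroup of $\cU_m$ generated by $\cG_m$ and~$B_j$.
Since $B_j^{\,p^{v_{j-1}}}=C_j$ lies in~$\cG_m$, the index of $\cG_m$ in
$\cH$ is at most $p^{v_{j-1}}$. Altogether,
\begin{equation} \label{eq:index}
|\cH|\le p^{\,v_{j-1}+j+3}\,|\cG_m^p|.
\end{equation}
The group $\cH$ is generated by the $j+4$ polynomials
$A,\tilde A,B_j,C_1,\dots,C_{j+1}$. We claim that they all have digits in
$$
\Sigma=\bigcup_{i=0}^j\{v_i,v_i+1,\dots,v_i+\ell_j\}.
$$
For $B_j$ and the $C_i$ this follows from $M_i\le M_{j+1}<p^{\ell_j}$. The
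remaining exponents in $A$ and $\tilde A$ are of the form $p^{v_i}+a$,
with $1\le i\le j$ and $0\le a<p^{\ell_j}$. If $v_i\ge\ell_j$, then the
non-zero digits of such a number are in position $v_i$ and in positions
below~$\ell_j$. If $v_i<\ell_j$, then the number is less
than~$p^{\ell_j+1}$. This proves the claim.

Since $|\Sigma|\le(j+1)(\ell_j+1)$, Lemma~\ref{lem:sparse} applies to
$\cH$ with the constant~$c_j$. It shows that $|X_m|\le p^{-c_jm}|\cH|$. In
combination with \eqref{eq:index} and \eqref{eq:vj}, this gives
$$
\frac{|X_m|}{|\cG_m^p|}\le m^{-2p-2},
$$
so that Condition~\eqref{eq:hyp} is satisfied. By \eqref{eq:vj}, we also
have $W_m\le m^{-2p-2}p^m$ for $m>v_1$. Now $z^{p+1}\rho$ and
$z^{p+1}\tilde\rho$ differ from $r$ and $\tilde r$ in a single
coefficient. Proposition~\ref{prop:method} therefore provides a series
$f\in\cU$ for which $\wt(f-r;p^m)$ and $\wt(1/f-\tilde r;p^m)$ are
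$O(p^m/m^2)$. As $\wt(g;n)$ is weakly increasing in~$n$, both
$\wt(f-r;n)$ and $\wt(1/f-\tilde r;n)$ are $O(n/\log^2n)$, and the theorem
follows.
\end{proof}

\section{Densities and block frequencies}
\label{sec:density}

We now turn to the problem from \cite{CEO} described in the introduction.
Let $w$ be a finite non-empty word over the alphabet~$\F_q$. We say that
$w$ has \textit{frequency} $\varphi$ in a series $g$ if the number of
positions $i<n$ at which an occurrence of $w$ starts in the coefficient
sequence of $g$ is $\varphi n+o(n)$. In a periodic series every word has a
frequency.

\begin{lemma} \label{lem:freq}
Let $(R_j)$ and $(\tilde R_j)$ be sequences of periodic series. There is a
series $f\in\cU$ with the following property for every word~$w$. If the
frequency of $w$ in $R_j$ converges as $j\to\infty,$ then the limit is the
frequency of $w$ in~$f,$ and likewise for $\tilde R_j$ and~$1/f$.
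\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:splice}, taking for $N_j$ a common period of
$R_1,\dots,R_j$ and $\tilde R_1,\dots,\tilde R_j$. Let $\varphi_j$ be the
frequency of $w$ in~$R_j$, and suppose that $\varphi_j\to\varphi$. For
$j\ge2$ and $n_j\le n<n_{j+1}$, the number of occurrences of $w$ in the
splice $r$ which start before position $n$ equals
$$
(n_j-n_{j-1})\,\varphi_{j-1}+(n-n_j)\,\varphi_j
+O\big(n_{j-1}+N_j+|w|\big).
$$
By \eqref{eq:growth}, we have $n_{j-1}+N_j\le n/j$, so that this number is
$\varphi n+o(n)$. Passing from $r$ to $f$ changes it by at most
$|w|\cdot\wt(f-r;n+|w|)=o(n)$. The argument for $1/f$ is the same.
\end{proof}

\begin{theorem} \label{thm:density}
For every finite field\/ $\F_q$ and all real numbers $\al,\be\in[0,1],$
there exists a series $f\in1+z\F_q[[z]]$ with
$$
\de(f)=\al\qquad\text{and}\qquad\de(1/f)=\be.
$$
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:freq} with
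$$
R_j=\frac1{1-z^j}\sum_{0\le i<\lfloor\al j\rfloor}z^i,\qquad
\tilde R_j=\frac1{1-z^j}\sum_{0\le i<\lfloor\be j\rfloor}z^i.
$$
The frequencies of the one-letter word $0$ in these series tend to $1-\al$
and $1-\be$, respectively.
\end{proof}

For $q=2$, we may identify a series with its set of exponents. The theorem
then takes the additive form in which the subject is introduced
in~\cite{CEO}.

\begin{corollary} \label{cor:sets}
For all $\al,\be\in[0,1],$ there are sets $A$ and $B$ of non-negative
integers, both containing~$0$ and of natural densities $\al$ and~$\be,$
such that every positive integer has an even number of representations as
$a+b$ with $a\in A$ and $b\in B$.
\end{corollary}

If all words have a frequency in a series~$g$, then these frequencies are
the measures of the cylinder sets for a shift-invariant Borel probability
measure $\mu$ on the space of sequences over~$\F_q$. In this case $g$ is
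called \textit{generic} for~$\mu$. The density is only one of these
statistics, and in fact all of them can be prescribed at once.

\begin{theorem} \label{thm:measure}
Let $\mu$ and $\tilde\mu$ be any two shift-invariant Borel probability
measures on the space of sequences over\/~$\F_q$. Then there exists
$f\in1+z\F_q[[z]]$ such that $f$ is generic for~$\mu$ and $1/f$ is generic
for~$\tilde\mu$.
\end{theorem}

\begin{proof}
For the full shift over a finite alphabet, the invariant probability
measures carried by single periodic orbits are weak-$*$ dense among all
invariant probability measures; see \cite{Sig}. Hence there are periodic
series $R_j$ such that, for every word~$w$, the frequency of $w$ in $R_j$
tends to the $\mu$-measure of the cylinder defined by~$w$. We choose
$\tilde R_j$ in the same way for~$\tilde\mu$, and apply
Lemma~\ref{lem:freq}.
\end{proof}

\section{Limit-periodic series}
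\label{sec:limit}

For a smaller class of sequences, we can prescribe almost all of the
coefficients themselves. A series $a$ is called \textit{limit-periodic}
(in the sense of Besicovitch) if, for every $\varepsilon>0$, there is a
periodic series $R$ with $\wt(a-R;n)<\varepsilon n$ for all large~$n$.

\begin{theorem} \label{thm:limit}
For any two limit-periodic series $a,\tilde a\in\F_q[[z]],$ there exists
$f\in1+z\F_q[[z]]$ with $\de(f-a)=\de(1/f-\tilde a)=0$.
\end{theorem}

\begin{proof}
Choose periodic series $R_j,\tilde R_j$ and positive integers $N_j$ such
that $\wt(a-R_j;n)$ and $\wt(\tilde a-\tilde R_j;n)$ are less than $n/j$
for all $n\ge N_j$. Let $(n_j)$, $r$, $\tilde r$ and $f$ be as in
Theorem~\ref{thm:splice}. For $j\ge2$ and $n_j\le n<n_{j+1}$, it follows
from \eqref{eq:growth} that
$$
\wt(a-r;n)\le n_{j-1}+\wt(a-R_{j-1};n)+\wt(a-R_j;n)\le\frac{3n}{j-1}.
$$
Thus $\de(a-r)=0$, and similarly $\de(\tilde a-\tilde r)=0$. Since
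$\de(f-r)=\de(1/f-\tilde r)=0$, the proof is complete.
\end{proof}

For example, the generating function of the squarefree numbers is
limit-periodic, as one sees by sieving with the squares of the first few
primes only. So the two sets in Corollary~\ref{cor:sets}, for
$\al=\be=6/\pi^2$, may both be taken to differ from the set of squarefree
numbers in a set of density zero.

\begin{remarknu} \label{rem:count}
Theorem~\ref{thm:limit} does not extend to arbitrary series $a$
and~$\tilde a$. Choose $\varepsilon>0$ so small that a Hamming ball of
radius $\varepsilon n$ in $\F_q^n$ has at most $q^{n/3}$ elements for all
large~$n$. Of the $q^{2n}$ pairs $(a,\tilde a)$ modulo~$z^n$, at most
$q^{5n/3}$ then satisfy both $\wt(f-a;n)\le\varepsilon n$ and
$\wt(1/f-\tilde a;n)\le\varepsilon n$ for some $f\in\cU$. By the
Borel--Cantelli lemma, the conclusion of the theorem fails for almost all
pairs of series.
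\end{remarknu}

\section{The error term for periodic series}
\label{sec:error}

When the two prescribed series are periodic, a finitely generated group
suffices in Proposition~\ref{prop:method}, and we save a power of~$n$.

\begin{theorem} \label{thm:power}
For any two periodic series $R,\tilde R\in\F_q[[z]],$ there exist
$\gamma<1$ and $f\in1+z\F_q[[z]]$ such that $\wt(f-R;n)$ and
$\wt(1/f-\tilde R;n)$ are $O(n^\gamma)$.
\end{theorem}

\begin{proof}
Let $M$ be a common period, and put
$\rho=1+\sum_{i\ge1}\big(\coef{z^{i+p+1}}R\big)z^i$. Then
$z^{p+1}\rho-R$ is a polynomial, and $A=(1-z^M)\rho$ is a polynomial with
constant term~$1$. Define $\tilde\rho$ and $\tilde A$ in the same way
from~$\tilde R$. The closed subgroup $\cG$ generated by $A$, $\tilde A$
and $1-z^M$ contains $\rho$ and~$\tilde\rho$. By Lemma~\ref{lem:sparse},
there is a constant $c>0$ such that, with $W_m=p^{(1-c)m}$,
$$
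|X_m|\le p^{-cm}\,|\cG_m|\le p^{3-cm}\,|\cG_m^p|
$$
for all~$m$. Proposition~\ref{prop:method} gives the assertion for any
positive $\gamma$ with $1-c<\gamma<1$.
\end{proof}

At the corner $(1,1)$ of the square, we can determine the best exponent.

\begin{theorem} \label{thm:ones}
For $f\in1+z\F_2[[z]],$ let $Z(n)$ and $\tilde Z(n)$ be the numbers of
zeros among the first $n$ coefficients of $f$ and of\/ $1/f,$ respectively.
\begin{enumerate}
\item[(i)] There exists $f$ for which both $Z(n)$ and $\tilde Z(n)$ are at
most
$$
\sqrt n\,\exp\Big(O\big(\sqrt{\log n\,\log\log n}\,\big)\Big)
\qquad\text{as }n\to\infty.
$$
\item[(ii)] For every $f$ and every $n\ge1,$ we have
$\big(Z(n)+1\big)\big(\tilde Z(n)+1\big)\ge n/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\cG$ be the closed subgroup generated by $1+z$, and take
$\rho=\tilde\rho=1/(1+z)$. The group $\cG_m$ is cyclic of order~$2^m$, and
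its elements are the polynomials $(1+z)^\mu$ with $0\le\mu<2^m$. Such a
polynomial has exactly $2^{s(\mu)}$ terms, where $s(\mu)$ is the sum of
the binary digits of~$\mu$. By Hoeffding's inequality \cite{Hoe}, the
proportion of $\mu$ with $s(\mu)\ge m/2+y$ is at most $\exp(-2y^2/m)$, for
any $y\ge0$. If we put
$$
W_m=2^{\,m/2+2\sqrt{m\log m}},
$$
then it follows that $|X_m|/|\cG_m^2|\le2m^{-8}$, so that \eqref{eq:hyp}
holds. The series $z^3\rho$ has only three zero coefficients. Hence
Proposition~\ref{prop:method} yields a series $f$ with
$Z(2^m),\tilde Z(2^m)\le4(m+1)^4W_m+3$ for all large~$m$, which
implies~(i).

(ii) Put $g=f+1/(1+z)$ and $\tilde g=1/f+1/(1+z)$, so that
$Z(n)=\wt(g;n)$ and $\tilde Z(n)=\wt(\tilde g;n)$. After multiplication by
$1+z$, the identity $f\cdot(1/f)=1$ becomes
$$
\frac1{1+z}=(1+z)(1+g\tilde g)+g+\tilde g.
$$
Counting the terms of degree less than $n$ on both sides, we obtain
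$$
n\le2+2Z(n)\tilde Z(n)+Z(n)+\tilde Z(n)
\le2\big(Z(n)+1\big)\big(\tilde Z(n)+1\big),
$$
as required.
\end{proof}

\begin{remark}
The count in Part~(ii) is of the same kind as the one by which Nicolas,
Ruzsa and S\'ark\"ozy \cite{NRS} bound the number of even values of the
partition function from below.
\end{remark}

\end{document}
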